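# Tabular allegories from stable factorization systems, by way of generalized elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosseini, Shir Ali Nasab, Tholen and Yeganeh associated with every pullback-stable factorization system $(\mathcal E,\mathcal M)$ of a finitely complete category $\mathcal C$ a quotient $\mathsf{Span}_{\mathcal E_\bullet}(\mathcal C)$ of its span category, and proved that this quotient is a unitary tabular allegory. We give a short proof, with no properness assumption. Its one essential step is that spans relating the same generalized elements become equal in the quotient. The allegory laws are then inherited from relations between sets. The same step leads quickly to the adjunction with the category-of-maps construction, and to the reflection into regular categories. We also determine in which sense the construction is minimal.

*Keywords:* span category, generalized element, stable system, unitary tabular allegory, regular category.

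## 1. Introduction

The isomorphism classes of spans in a finitely complete category $\mathcal C$ are the morphisms of a category
$$\mathsf{Span}(\mathcal C).$$
Like relations, spans may be composed, reversed and intersected. But their intersection need not be idempotent, so one must pass to a quotient to obtain an allegory in the sense of [Freyd, Scedrov 1990]. For regular $\mathcal C$, one identifies spans with the same image. Relations relative to a proper stable factorization system, and the resulting regular completion, were studied in [Kelly 1991]. Relations without properness are treated in [Pavlović 1995], and allegories of relations in sites in [Shulman 2012].

For an arbitrary stable factorization system $(\mathcal E,\mathcal M)$, Hosseini, Shir Ali Nasab, Tholen and Yeganeh enlarge $\mathcal E$ to a class $\mathcal E_\bullet$. Their principal result [HSTY 2022, Theorem 5.8] is that
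$$\mathsf{Span}_{\mathcal E_\bullet}(\mathcal C)$$
is a unitary tabular allegory, with an explicit unit and explicit tabulations. Their proof is the only one known to us. It constructs distributivity and modularity 2-cells from iterated pullbacks (3.1), and uses them to characterize the quotients that are allegories (3.6). It then restates this characterization in terms of effective retractions (4.2), applies it to an auxiliary class $\mathcal E_\circ$, and compares that class with $\mathcal E_\bullet$ (5.7). A further criterion (5.3) supplies the tabulations.

These intermediate results have an interest of their own, but the theorem needs none of them. In Lemma 2.2 we show, with one factorization and two pullbacks, that spans relating the same generalized elements are identified in the quotient. Every equational law of relations between sets therefore holds there, and the theorem follows in a few lines (Theorem 3.1). Sections 2 and 3 use nothing beyond elementary properties of pullbacks.

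The ingredients are familiar. Testing statements on generalized elements is the standard Yoneda method; see [Freyd, Scedrov 1990, 1.4]. That a graph is a pullback of a diagonal is classical, and [HSTY 2022, Lemma 5.5] is a special case of it. The kernel-pair computation in (2) below is taken from their proof. Lemma 2.2(b) could also be deduced from their Corollary 3.7 and Proposition 5.7. The simplification consists in proving it first, directly, and obtaining the allegory structure from it.

In Section 4 we recover the 2-adjunction and the reflection into regular categories [HSTY 2022, 6.2–6.4]. There, as in the original, we use the Freyd–Scedrov Representation Theorem. Section 5 concerns the description of $\mathcal E_\bullet$ as the *least* stable system containing $\mathcal E$ that yields a unitary tabular allegory. This description occurs in their abstract and introduction, though not in Theorem 5.8. Read literally it is false (Example 5.2), and we prove a corrected form (Proposition 5.1). All references to that paper are to its arXiv version of December 2021.

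## 2. Spans as relations between generalized elements

*From now on, $\mathcal C$ is finitely complete and $(\mathcal E,\mathcal M)$ is a pullback-stable factorization system of $\mathcal C$.* We work in a universe in which $\mathcal C$ is small.

We identify a span $r=(f,g):A\to B$ with the morphism $\langle f,g\rangle:D\to A\times B$, and call $D$ its *apex*. A *2-cell* $u:r\to s$ is a morphism of $\mathcal C$ with $r=su$. On isomorphism classes of spans one has the identities $(1,1)$ and three operations:

- the *converse* $(f,g)^\circ=(g,f)$;
- the *composite* $(h,k)\circ(f,g)=(fh',kg')$, where $gh'=hg'$ is a pullback square;
- the *meet* $r\wedge s$ of parallel spans, which is their product in $\mathcal C/(A\times B)$.

A *congruence* is a family of equivalence relations on the hom-sets of $\mathsf{Span}(\mathcal C)$ that respects these operations.

A *stable system* is a class $\mathcal S$ of morphisms that contains the isomorphisms and is closed under composition and pullback. Let $\sim_{\mathcal S}$ be the equivalence relation generated by relating $r$ to $s$ whenever some 2-cell $x:r\to s$ lies in $\mathcal S$. This is a congruence. Indeed, $x$ is also a 2-cell $r^\circ\to s^\circ$, and the induced 2-cells
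$$t\circ r\to t\circ s,\qquad r\circ t\to s\circ t,\qquad t\wedge r\to t\wedge s$$
are pullbacks of $x$. So the quotient category $\mathsf{Span}_{\mathcal S}(\mathcal C)$ inherits the three operations.

For a morphism $m:N\to X$, let $\delta_m:N\to N\times_XN$ denote its diagonal.

**2.1. Definition.** $\mathcal E_\bullet$ is the least stable system containing $\mathcal E$ and all $\delta_m$ with $m\in\mathcal M$. Its members are the composites of morphisms in $\mathcal E$ and pullbacks of such diagonals.

This is the class of [HSTY 2022, 5.4 and 5.6]. There one adjoins to $\mathcal E$ the *conjugates* of all $m:N\to X$ in $\mathcal M$, that is, the comparison morphisms $Y\times_NZ\to Y\times_XZ$ for arbitrary $f:Y\to N$ and $s:Z\to N$. Such a conjugate is the pullback of $\delta_m$ along $f\times_Xs$, and it is $\delta_m$ itself when $f=s=1$. Hence both definitions generate the same stable system.

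We write $\sim$ for $\sim_{\mathcal E_\bullet}$ and $[f,g]$ for the class of $(f,g)$. The graph functor $\Gamma:\mathcal C\to\mathsf{Span}_{\mathcal E_\bullet}(\mathcal C)$, $f\mapsto[1,f]$, satisfies
$$[f,g]=\Gamma g\circ(\Gamma f)^\circ.\tag{1}$$
For $m\in\mathcal M$ with kernel pair $(m_1,m_2)$, the definition of $\mathcal E_\bullet$ gives
$$(\Gamma m)^\circ\circ\Gamma m=[m_1,m_2]=[m_1\delta_m,m_2\delta_m]=1.\tag{2}$$

For every object $T$, a span $r=(f,g):A\to B$ with apex $D$ determines an ordinary relation between sets:
$$r_T=\{(fx,gx)\mid x:T\to D\}\ \subseteq\ \mathcal C(T,A)\times\mathcal C(T,B).$$

**2.2. Lemma.**

*(a) The assignment $r\mapsto r_T$ takes identities, converses, composites and meets of spans to identities, converses, composites and intersections of relations.*

*(b) If $r,s:A\to B$ satisfy $r_T=s_T$ for all $T$, then $r\sim s$.*

*Proof.* (a) The claim is clear for identities and converses. A morphism from $T$ to the apex of $(h,k)\circ(f,g)$ is a pair $(x,y)$ with $gx=hy$. A morphism from $T$ to the apex of $r\wedge s$ is a pair $(x,y)$ with $rx=sy$. This gives the other two cases.

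(b) Let $r=(f,g)$ have apex $D$, and put $X=A\times B$. Since $(f,g)\in r_D=s_D$, we have $r=su$ for some $u$. Factor $s=me$ with $e\in\mathcal E$ and $m:N\to X$ in $\mathcal M$, and consider the 2-cells
$$r\ \xrightarrow{\ \langle 1,eu\rangle\ }\ r\wedge m\ \xleftarrow{\ 1\times_Xe\ }\ r\wedge s.$$
The left one is the pullback of $\delta_m$ along $eu\times_X1:D\times_XN\to N\times_XN$. The right one is a pullback of $e$. Both lie in $\mathcal E_\bullet$, so $r\sim r\wedge s$. By symmetry, $s\sim s\wedge r=r\wedge s$. ∎

We use the lemma in the following form, which we call **transfer**:

> An equation between expressions built from given spans by identities, converses, composites and meets holds in $\mathsf{Span}_{\mathcal E_\bullet}(\mathcal C)$ whenever, for every $T$, it holds for the associated relations.

Indeed, by (a) the two sides determine the same relations, and by (b) they are then equal in the quotient. Transfer applies to inequalities too, with $r\le s$ standing for $r\wedge s=r$.

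## 3. The quotient is a unitary tabular allegory

We use the equational form of the definition in [Freyd, Scedrov 1990, 2.11]. An *allegory* is a category with an identity-on-objects contravariant involution $(-)^\circ$ and a binary operation $\wedge$ on each hom-set, such that

- $\wedge$ is idempotent, commutative and associative, and $(r\wedge s)^\circ=r^\circ\wedge s^\circ$;
- $t\circ(r\wedge s)\le(t\circ r)\wedge(t\circ s)$, which, with the involution, expresses monotonicity of composition;
- the modular law $(s\circ r)\wedge t\le s\circ(r\wedge(s^\circ\circ t))$ holds.

In an allegory,

- a *map* is a morphism $f$ with $1\le f^\circ\circ f$ and $f\circ f^\circ\le1$;
- a pair of maps $(a,b)$ *tabulates* $r$ if $r=b\circ a^\circ$ and $(a^\circ\circ a)\wedge(b^\circ\circ b)=1$;
- a *unit* is an object $U$ such that $1_U$ is its largest endomorphism and every object $A$ admits some $r:A\to U$ with $1\le r^\circ\circ r$.

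The allegory is *tabular* if every morphism has a tabulation, and *unitary* if it has a unit.

**3.1. Theorem** ([HSTY 2022, Theorem 5.8]). *$\mathsf{Span}_{\mathcal E_\bullet}(\mathcal C)$ is a unitary tabular allegory in which every $\Gamma f$ is a map. The terminal object of $\mathcal C$ is a unit. If $\langle f,g\rangle=me$ with $e\in\mathcal E$ and $m\in\mathcal M$, then $[f,g]$ is tabulated by $(\Gamma(\pi_1m),\Gamma(\pi_2m))$, where $\pi_1,\pi_2$ are the product projections.*

*Proof.* The allegory axioms hold for relations between sets, so they hold in $\mathsf{Span}_{\mathcal E_\bullet}(\mathcal C)$ by transfer. The relation $(1,f)_T$ is the graph of the function $\mathcal C(T,f)$, so $\Gamma f$ is a map by transfer.

Let $U$ be terminal in $\mathcal C$. Every relation on the singleton $\mathcal C(T,U)$ is contained in the identity, so $1_U$ is the largest endomorphism of $U$ by transfer. Every object $A$ has the map $\Gamma(!_A):A\to U$. Thus $U$ is a unit.

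Finally, put $a=\pi_1m$ and $b=\pi_2m$. Since $e\in\mathcal E$, we have $[f,g]=[a,b]=\Gamma b\circ(\Gamma a)^\circ$. Generalized elements $x,y$ satisfy $ax=ay$ and $bx=by$ exactly when $mx=my$. Hence, by transfer and (2),
$$\big((\Gamma a)^\circ\circ\Gamma a\big)\wedge\big((\Gamma b)^\circ\circ\Gamma b\big)=(\Gamma m)^\circ\circ\Gamma m=1.\qquad∎$$

Since the diagonal of a monomorphism is invertible, we obtain:

**3.2. Corollary.** *If $\mathcal M$ consists of monomorphisms, then $\mathcal E_\bullet=\mathcal E$, and $\mathsf{Span}_{\mathcal E}(\mathcal C)$ is a unitary tabular allegory.*

**3.3. Remark.** Orthogonality of $\mathcal E$ and $\mathcal M$ has not been used. The same proof shows that $\mathsf{Span}_{\mathcal S}(\mathcal C)$ is a unitary tabular allegory for any stable system $\mathcal S$ such that every morphism factors as $me$ with $e\in\mathcal S$ and $\delta_m\in\mathcal S$.

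## 4. The universal property and the reflection into regular categories

We need the following standard facts, which make up the Representation Theorem [Freyd, Scedrov 1990, 2.14–2.15]; see also [Johnstone 2002, A3.2]. Let $\mathcal B$ be a unitary tabular allegory.

- **(R1)** Its category of maps $\mathsf{Map}(\mathcal B)$ is regular, and the terminal objects of this category are the units of $\mathcal B$. A map $f$ is monic if and only if $f^\circ\circ f=1$, and is a regular epimorphism if and only if $f\circ f^\circ=1$.
- **(R2)** A commutative square $h\circ p=k\circ q$ of maps is a pullback in $\mathsf{Map}(\mathcal B)$ if and only if $(p,q)$ tabulates $k^\circ\circ h$.
- **(R3)** Sending a jointly monic span of maps $(f,g)$ to $g\circ f^\circ$ is an isomorphism of allegories $\mathsf{Rel}(\mathsf{Map}(\mathcal B))\to\mathcal B$.
- **(R4)** For a regular category $\mathcal D$, the allegory $\mathsf{Rel}(\mathcal D)$ is unitary and tabular, and $\mathcal D\cong\mathsf{Map}(\mathsf{Rel}(\mathcal D))$.

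The two 2-categories of [HSTY 2022, Section 6] are as follows.

- The objects of $\mathfrak{StabFact}$ are the triples $(\mathcal C,\mathcal E,\mathcal M)$ as above. Its morphisms are the functors preserving finite limits and both classes. Its 2-cells are the natural transformations whose naturality squares are pullbacks.
- The objects of $\mathfrak{UTabAll}$ are the unitary tabular allegories. Its morphisms are the functors preserving converses, meets and units. Its 2-cells are the natural transformations that have maps as components, and whose naturality squares at maps are pullbacks in the category of maps.

Equipping $\mathsf{Map}(\mathcal B)$ with its (regular epi, mono)-factorizations gives, by (R1) and (R2), a 2-functor $\mathsf{Map}:\mathfrak{UTabAll}\to\mathfrak{StabFact}$. The next observation removes most of the work concerning 2-cells.

**4.1. Lemma.** *The 2-cells of $\mathfrak{StabFact}$ are exactly the natural isomorphisms. Those of $\mathfrak{UTabAll}$ are exactly the natural transformations whose components are isomorphisms in the category of maps.*

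*Proof.* The component of a 2-cell at a terminal object is a morphism between terminal objects, hence invertible. Every other component is a pullback of it. Conversely, a commutative square with two opposite sides invertible is a pullback. For $\mathfrak{UTabAll}$, argue in the categories of maps. ∎

Write $\mathsf{All}(\mathcal C)=\mathsf{Span}_{\mathcal E_\bullet}(\mathcal C)$.

**4.2. Theorem** ([HSTY 2022, Theorem 6.2]). *The functor $\Gamma:\mathcal C\to\mathsf{Map}(\mathsf{All}(\mathcal C))$ is a morphism of $\mathfrak{StabFact}$. For every unitary tabular allegory $\mathcal B$, restriction along $\Gamma$ is an isomorphism of categories*
$$\mathfrak{UTabAll}(\mathsf{All}(\mathcal C),\mathcal B)\ \cong\ \mathfrak{StabFact}(\mathcal C,\mathsf{Map}(\mathcal B)).$$
*These isomorphisms define a 2-adjunction $\mathsf{All}\dashv\mathsf{Map}$ with invertible counit.*

*Proof.* By Theorem 3.1 and (R1), $\Gamma$ preserves the terminal object. The projections of a pullback of sets satisfy the two tabulation equations in (R2). As every $\mathcal C(T,-)$ preserves pullbacks, transfer shows that $\Gamma$ does too. By (2), $\Gamma$ takes $\mathcal M$ to monomorphisms. It takes $e\in\mathcal E$ to a regular epimorphism because $\Gamma e\circ(\Gamma e)^\circ=[e,e]=1$.

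Let $F:\mathcal C\to\mathsf{Map}(\mathcal B)$ be a morphism of $\mathfrak{StabFact}$. By (1), its only possible extension along $\Gamma$ is
$$\widehat F[f,g]=Fg\circ(Ff)^\circ.$$
For $m\in\mathcal M$, the morphism $F\delta_m$ is the diagonal of the monomorphism $Fm$, hence invertible. The morphisms that $F$ takes to regular epimorphisms form a stable system, which therefore contains $\mathcal E_\bullet$. So $Fx\circ(Fx)^\circ=1$ for all $x\in\mathcal E_\bullet$, and $\widehat F$ is well defined.

Clearly $\widehat F$ preserves identities and converses, and by (R1) it preserves the unit. It preserves composites because, by (R2), a pullback $gh'=hg'$ gives $(Fh)^\circ\circ Fg=Fg'\circ(Fh')^\circ$. For meets, represent two morphisms $A\to B$ by spans $m,n\in\mathcal M$. Then $F(m\wedge n)$ is the intersection of the subobjects $Fm$ and $Fn$ of $FA\times FB$, and (R3) applies. Thus restriction is bijective on objects.

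Let $\theta:F\Rightarrow G$ be a 2-cell. By Lemma 4.1 and (R1), each $\theta_A$ has inverse $\theta_A^\circ$. For $f:A\to B$, taking converses in $\theta_B\circ Ff=Gf\circ\theta_A$ therefore gives
$$\theta_A\circ(Ff)^\circ=(Gf)^\circ\circ\theta_B.$$
By (1) and Lemma 4.1, the same components form a 2-cell $\widehat F\Rightarrow\widehat G$. It is the only extension of $\theta$, since $\Gamma$ is the identity on objects. So restriction is an isomorphism of categories.

Restriction is 2-natural in $\mathcal B$. Hence $\mathsf{All}$ extends to a left 2-adjoint of $\mathsf{Map}$ with unit $\Gamma$, given by $\mathsf{All}(F)[f,g]=[Ff,Fg]$ and $\mathsf{All}(\theta)_A=[1,\theta_A]$.

The counit at $\mathcal B$ is the identity on objects and sends $[f,g]$ to $g\circ f^\circ$. Every class of spans in $\mathsf{Map}(\mathcal B)$ contains a jointly monic span. By (R3), the counit is therefore bijective on hom-sets, and so invertible. ∎

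Let $\mathfrak{RegCat}$ be the full sub-2-category of $\mathfrak{StabFact}$ formed by the regular categories with their (regular epi, mono)-factorizations.

**4.3. Corollary.** *$\mathfrak{RegCat}$ is 2-equivalent to $\mathfrak{UTabAll}$ and 2-reflective in $\mathfrak{StabFact}$. The reflection of $\mathcal C$ is the identity-on-objects functor $\Gamma:\mathcal C\to\mathsf{Map}(\mathsf{All}(\mathcal C))$. In particular, every morphism of $\mathfrak{StabFact}$ from $\mathcal C$ to a regular category factors through $\Gamma$ by a unique functor preserving finite limits and regular epimorphisms.*

*Proof.* Since the counit is invertible, $\mathsf{Map}$ is an isomorphism on hom-categories. By (R1) and (R4), its image consists, up to isomorphism, of exactly the regular categories. Now apply Theorem 4.2. ∎

## 5. In which sense the construction is minimal

The correct minimality statement concerns the congruence rather than the class, and it takes the prescribed tabulations into account.

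**5.1. Proposition.** *The relation $\sim_{\mathcal E_\bullet}$ is the least congruence containing $\sim_{\mathcal E}$ whose quotient is an allegory with the tabulations described in Theorem 3.1.*

*Proof.* Let $\equiv$ be such a congruence. We compute in $\mathsf{Span}(\mathcal C)$, writing $f$ for $(1,f)$. For $m:N\to X$ in $\mathcal M$, the prescribed tabulation of the span $(m,!_N)$ gives
$$(m^\circ\circ m)\wedge(!_N^\circ\circ{!_N})\equiv1.$$
The second term is the span of projections of $N\times N$, which is neutral for $\wedge$. Hence $m^\circ\circ m\equiv1$.

A pullback $x$ of $\delta_m$ is the equalizer of some pair $k,l$ with $mk=ml=:h$. For any parallel pair $k,l$ with equalizer $x$, the definitions give $1\wedge(l^\circ\circ k)=(x,x)$. Applying this to $k,l$ and to $h,h$, we find
$$(x,x)=1\wedge(l^\circ\circ k)\equiv1\wedge(l^\circ\circ m^\circ\circ m\circ k)=1\wedge(h^\circ\circ h)=1.$$
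By hypothesis, $(x,x)\equiv1$ also holds for $x\in\mathcal E$. In either case,
$$(fx,gx)=g\circ(x,x)\circ f^\circ\equiv(f,g)$$
for every span $(f,g)$ whose apex is the codomain of $x$. Every member of $\mathcal E_\bullet$ is a composite of morphisms of these two kinds, so $\equiv$ contains $\sim_{\mathcal E_\bullet}$. ∎

In contrast, there need not be any least stable system $\mathcal S\supseteq\mathcal E$ for which the induced operations make $\mathsf{Span}_{\mathcal S}(\mathcal C)$ a unitary tabular allegory.

**5.2. Example.** In $\mathbf{Set}$, let $\mathcal E$ consist of the bijections and $\mathcal M$ of all functions. Diagonals are injective, and every injection is a pullback of the diagonal $2\to2\times2$. So $\mathcal E_\bullet$ is the class of injections. By Corollary 3.2, the class of surjections also yields a unitary tabular allegory, and it contains $\mathcal E$ but not $\mathcal E_\bullet$. A least system would lie in both classes, and hence consist of the bijections. But its quotient is $\mathsf{Span}(\mathbf{Set})$, in which the span $r=(1\leftarrow2\to1)$ has $r\wedge r=(1\leftarrow4\to1)\ne r$.
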